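\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{palatino}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}

\newcommand{\I}{\mathcal{I}}

\title{Forcing Stable Matchings using True Rankings\\ and Logarithmic Blacklists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{GS85} observed that the women in a marriage market can secure their optimal stable matching by truncating their preference lists, which may take quadratically many blacklist entries. \citet{Gon14} reduced this number to a linear one by letting the women also falsify the order of their lists. We determine what is needed when no woman ever misstates her order of preference.

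We show that every stable matching with $n$ pairs can be made the unique stable matching by $O(n\log n)$ blacklist entries and no other change. This holds in every many-to-many market with substitutable, size-monotone preferences, however many participants it has and however long their lists are. Without size monotonicity, quadratically many entries may be needed. For responsive preferences we find the exact worst-case number of entries needed to force the women's optimum, for every $n$. It equals $\frac n2\log_2 n$ when $n$ is a power of two, and is then attained by the Irving--Leather market. Finally, in one-to-one markets in which $\rho$ women may reorder their lists, the worst case is $\frac n2\log_2\frac{n}{\rho+1}+O(n)$, which joins our bound to the known linear one. All of the strategies are found by one greedy procedure.
\end{abstract}

\noindent\textbf{Keywords}: Stable Matching; Deferred Acceptance; Dropping Strategies; Substitutability; Uniqueness

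\section{Introduction}

\citet{GS62} proved that every market of women $W$ and men $M$ has a stable matching, and that their deferred acceptance algorithm finds the one that all men like best. This \emph{$M$-optimal} matching is the one that all women like least, so the women have a common interest in replacing it with the \emph{$W$-optimal} one. How far from the truth must their reports be in order to do so?

A woman can misreport in two ways. She can \emph{blacklist} a man, that is, declare him unacceptable although she would accept him. She can also \emph{reorder} her list, that is, claim to prefer one man to another when the opposite is true.

\citet{GS85} used blacklists only: every woman blacklists all men below her $W$-optimal partner. With $n$ participants on each side, this takes up to $n(n-1)$ blacklist entries. Answering a question of \citet{GI89}, \citet{Gon14} showed that $n-1$ entries suffice, and may be necessary, if the women also reorder their lists. He noted that such a manipulation is much less conspicuous than truncation.

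It is natural to attribute this saving to reordering. Reordering, however, is not always available. A school whose ranking is fixed by examination scores may be able to declare an applicant ineligible, but not to exchange two scores. Moreover, the linear bound concerns one-to-one markets, whereas schools and hospitals fill many positions and often care about the composition of their intake.

We show that almost all of the saving is available without reordering. For one-to-one markets, our results give the following.

\begin{thm}[Weaker version of Theorems~\ref{thm:resp} and~\ref{thm:tight}]\label{thm:intro}
Consider one-to-one markets with $n$ women and $n$ men.
\begin{enumerate}
\item The women can always make the $W$-optimal stable matching the unique stable matching without reordering, using blacklists of average size at most $\frac12\log_2 n$. These blacklists can be computed in $O(n^2)$ time.
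\item When $n$ is a power of two, there is a market in which no smaller average suffices.
\end{enumerate}
\end{thm}

The worst-case number of blacklist entries is thus $\Theta(n^2)$ under truncation, $\Theta(n\log n)$ under blacklisting without reordering, and $\Theta(n)$ when reordering is allowed.

Our main result (Theorem~\ref{thm:main}) extends the $O(n\log n)$ bound to every stable matching of every many-to-many market with substitutable, size-monotone preferences, where $n$ is now the number of matched pairs. Since a blacklist entry simply removes one pair from the market, this is also a structural statement. However large the set of stable matchings is, it can be collapsed to any chosen one of its members by removing $O(\log n)$ pairs per matched pair. Size monotonicity, also known as the law of aggregate demand \citep{HM05}, cannot be dispensed with (Theorem~\ref{thm:nolad}).

In Section~\ref{sec:resp} we find the exact worst case for responsive preferences, and in Section~\ref{sec:reorder} we measure how much each woman who may reorder saves. As in the work of \citet{GS85} and \citet{Gon14}, the women are assumed to know the men's preferences. Full proofs appear in the appendix.

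\section{Additional Related Work}

Strategies that remove names from a list without reordering it are called \emph{dropping strategies}. \citet{KP09} show that they suffice for a single manipulating college, and \citet{JKK14} show that they suffice for coalitions on one side of a many-to-many market. These results concern which outcomes can be reached, rather than how many names must be dropped.

The work closest to ours is that of \citet[Theorem~7]{BBHN21}. For one-to-one markets, they compute the smallest set of pairs whose removal makes a given matching the unique stable one, by reducing this problem to two minimum-weight arborescence problems. In the one-to-one case, we bound the optimal value of their problem. To our knowledge, no subquadratic bound on this value was previously known.

Our analysis follows the cycles of a map on matched pairs. In one-to-one markets, these cycles are the \emph{rotations} of \citet{IL86}, and the map is closely related to the suitor graph of \citet{KM09}, which \citet{SDT21} use to study coalitions that only reorder. Rotations for substitutable, size-monotone preferences are studied by \citet{FZ23}. Lemmas~\ref{lem:acyclic} and~\ref{lem:converse} below are forms of the basic facts of this theory, and we prove them for completeness. \citet{NNV21} use rotations to determine how many women must act strategically in order to obtain the $W$-optimal matching; Part~3 of Theorem~\ref{thm:resp} shows that this number is compatible with short blacklists. Always merging the smallest component is a standard device in the analysis of algorithms, and the resulting recurrence is classical \citep{McI74,Hart76}.

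\section{Model and Preliminaries}

Let $W$ and $M$ be disjoint finite sets. We write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$.

\begin{defn}[Choice Functions; Regular Markets]
A \emph{market} $\I$ gives each participant $p$ a choice function $C_p$, which selects a subset $C_p(S)\subseteq S$ from every set $S$ of participants on the other side. A choice function $C$ is
\begin{enumerate}
\item \emph{substitutable} if $S\subseteq T$ implies $C(T)\cap S\subseteq C(S)$;
\item \emph{size monotone} if $S\subseteq T$ implies $|C(S)|\le|C(T)|$.
\end{enumerate}
A market is \emph{regular} if all of its choice functions have both properties.
\end{defn}

These two properties imply two more. The first is \emph{consistency}: if $C(T)\subseteq S\subseteq T$, then $C(S)=C(T)$. Indeed, $C(T)\subseteq C(S)$ by substitutability, and $|C(S)|\le|C(T)|$. The second is \emph{path independence}: $C(S\cup T)=C(C(S)\cup T)$. This follows from consistency, as $C(S\cup T)\subseteq C(S)\cup T\subseteq S\cup T$.

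\begin{defn}[Responsive Participants]
A participant is \emph{responsive} if they have a quota $q$ and a strictly ordered list of acceptable partners, and choose from every set its $q$ best listed members (or all listed members, if there are fewer). A market is \emph{one-to-one} if everyone is responsive with quota~$1$.
\end{defn}

Responsive choice functions are substitutable and size monotone.

\begin{defn}[Matching; Stability]
A \emph{matching} is a set $\mu\subseteq W\times M$, and $\mu(p)$ denotes the set of partners of $p$. It is \emph{individually rational} if $C_p(\mu(p))=\mu(p)$ for every $p$. Participant $p$ \emph{desires} $x\notin\mu(p)$ if $x\in C_p(\mu(p)+x)$. A pair outside $\mu$ \emph{blocks} $\mu$ if its members desire each other. A matching is \emph{stable} if it is individually rational and no pair blocks it.
\end{defn}

In the men-proposing \emph{deferred acceptance} algorithm, each man repeatedly proposes to his choice among the women who have not rejected him, and each woman keeps her choice among her proposers and rejects the rest. When all choice functions are substitutable and consistent, it ends with a stable matching \citep{Roth84,Blair88}.

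\begin{thm}[\citealp{Roth84,Blair88,Alkan02,Fleiner03}]\label{thm:known}
In a regular market, deferred acceptance yields a stable matching $\nu$, called \emph{$M$-optimal}, such that every stable matching $\mu$ satisfies
\[
C_m\bigl(\mu(m)\cup\nu(m)\bigr)=\nu(m)\quad\text{and}\quad C_w\bigl(\mu(w)\cup\nu(w)\bigr)=\mu(w)
\]
for all $m\in M$ and $w\in W$. Symmetrically, there is a \emph{$W$-optimal} stable matching. Each participant has the same number of partners in all stable matchings.
\end{thm}

It follows that a matching that is both $M$-optimal and $W$-optimal is the unique stable matching.

\begin{defn}[Blacklists]
Let $B\subseteq W\times M$. The \emph{blacklist} of $w$ is $B_w=\{m\mid(w,m)\in B\}$, and the \emph{combined size} of the blacklists is $|B|$. The market $\I\setminus B$ is obtained from $\I$ by giving each woman $w$ the choice function $S\mapsto C_w(S\setminus B_w)$.
\end{defn}

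A responsive woman thus erases $B_w$ from her list and keeps the rest in its true order. If $\I$ is regular, then so is $\I\setminus B$. A matching is stable in $\I\setminus B$ if and only if it is disjoint from $B$, is individually rational in $\I$, and is blocked in $\I$ only by pairs of $B$. This condition is symmetric in the two sides. Hence the stable matchings, and the optimal ones among them, would be the same if the pairs of $B$ were removed by the men.

\section{Blacklists}

\subsection{Regular Markets}

\begin{ex}[The market of \citealp{IL86}]\label{ex:il}
Let $n$ be a power of two, and let $\oplus$ denote bitwise exclusive-or on $\{0,\dots,n-1\}$. Woman $w_i$ ranks the men in the order $m_{i\oplus0},m_{i\oplus1},\dots,m_{i\oplus(n-1)}$, and man $m_i$ ranks the women in the order $w_{i\oplus(n-1)},\dots,w_{i\oplus1},w_{i\oplus0}$. Deferred acceptance gives every woman her last choice. The $W$-optimal matching $\{(w_i,m_i)\}_i$ gives every woman her first choice.

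For $n=4$, the women obtain the latter matching if $w_0$ blacklists $m_1$, and $w_2$ blacklists $m_3$, $m_0$ and $m_1$. Note that the blacklist of $w_0$ is not a truncation: she drops her second choice and keeps her third and fourth.
\end{ex}

Our main result is that short blacklists of this kind always exist.

\begin{thm}[Forcing with True Rankings]\label{thm:main}
Let $\I$ be a regular market, and let $\mu$ be a stable matching with $n\ge1$ pairs.
\begin{enumerate}
\item There is a set $B$ with $|B|\le n\ln n$ such that $\mu$ is the $M$-optimal stable matching of $\I\setminus B$.
\item If $\mu$ is $W$-optimal in $\I$, then it is the unique stable matching of $\I\setminus B$ for this $B$.
\item In any case, there is a set $B'$ with $|B'|\le2n\ln n$ such that $\mu$ is the unique stable matching of $\I\setminus B'$.
\end{enumerate}
These sets can be computed in polynomial time with $O(|W||M|+n^2)$ evaluations of choice functions. For one-to-one markets, $O(|W||M|)$ time suffices.
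\end{thm}

The pairs that block a matching must be removed if it is to become stable, and once they are removed, Theorem~\ref{thm:main} applies. Uniqueness therefore never costs much more than stability.

\begin{cor}[Arbitrary Matchings]
In a regular market, let $\mu$ be an individually rational matching with $n\ge1$ pairs and $b$ blocking pairs. The least combined size of blacklists that make $\mu$ the unique stable matching is between $b$ and $b+2n\ln n$.
\end{cor}

Substitutability and consistency guarantee that optimal stable matchings exist, but they do not suffice for Theorem~\ref{thm:main}, even in many-to-one markets.

\begin{thm}[Necessity of Size Monotonicity]\label{thm:nolad}
For every $n$, there is a market with $n$ women, whose choice functions are substitutable and consistent, and $n$ responsive men with quota~$1$, in which the following holds. The $W$-optimal stable matching $\mu$ has $n$ pairs, and every $B$ for which deferred acceptance yields $\mu$ in $\I\setminus B$ has $|B|\ge\binom n2$.
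\end{thm}

\subsubsection{Proof Outline of Theorem~\ref{thm:main}}

We call the pairs of $\mu$ \emph{seats}. Suppose that a man were to vacate his seat. The woman would take at most one new man among those who desire her, and he in turn would vacate at most one seat of his own. Both occurrences of ``at most one'' are due to size monotonicity. Each seat thus has at most one successor, and if the successor map has no cycle, then $\mu$ is $M$-optimal (Lemma~\ref{lem:acyclic}).

It is easy to break a cycle by blacklisting one man, but this may create another cycle, and repeating this step blindly can be expensive. Instead, we consider the \emph{basin} of the cycle, which consists of all seats that lead to it. One woman on the cycle blacklists every man who desires her and would vacate a seat in this basin. This takes fewer entries than the basin has seats, destroys the cycle, and creates no new one (Lemma~\ref{lem:dissolve}).

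When $k$ cycles remain, their basins are disjoint, so the smallest has at most $n/k$ seats. By always treating the smallest basin, we pay at most $\sum_k n/k=O(n\log n)$ in total. To obtain uniqueness, we repeat the construction with the roles of the sides exchanged. The two constructions do not interfere, because under a stable matching no two participants desire each other.

\subsection{Responsive Markets}\label{sec:resp}

When the women are responsive, the same procedure is optimal in the worst case for every~$n$.

\begin{defn}
Let $h(1)=0$, and for $n\ge2$ let
\[
h(n)=\max\bigl\{h(a)+h(b)+a\bigm| a+b=n,\ 1\le a\le b\bigr\}.
\]
\end{defn}

It is known that $h(n)$ is the total number of ones in the binary expansions of $0,1,\dots,n-1$, and that $h(n)=\frac n2\log_2n-O(n)$ \citep{McI74,Hart76}. We have $h(n)\le\frac n2\log_2n$, with equality when $n$ is a power of two (see Appendix~\ref{app:resp}).

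\begin{thm}[Forcing by Responsive Women]\label{thm:resp}
In the setting of Theorem~\ref{thm:main}, suppose that all women are responsive. Then the set $B$ can be chosen to satisfy all of the following at once.
\begin{enumerate}
\item $|B|\le h(n)$.
\item For every $t\ge1$, at most $\frac{n}{t+1}$ women blacklist $t$ or more men.
\item If the market is one-to-one, then the number of women with nonempty blacklists is the least possible. That is, at least this many women are untruthful in every profile of women's lists under which $\mu$ is $M$-optimal, even if reordering is allowed.
\end{enumerate}
If the men are responsive as well, then $B'$ can be chosen with $|B'|\le2h(n)$.
\end{thm}

Read with colleges as women and students as men, the next corollary says that with $k$ colleges, $O(\log k)$ blacklist entries per admitted student suffice, regardless of the quotas.

\begin{cor}[Few Women or Short Lists]\label{cor:short}
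In Theorem~\ref{thm:resp}, we also have $|B|\le n(1+\ln|W|)$. If every woman lists at most $L$ men, then $B$ can be chosen with $|B|\le n\ln L$.
\end{cor}

\begin{cor}[Equilibrium]\label{cor:eq}
Let the market be one-to-one, let $\mu$ be $W$-optimal, and suppose that the men report truthfully and the women use the blacklists $B$. Then under any mechanism that returns a stable matching for the reported lists, no set of women can change their reports so that all of them strictly gain.
\end{cor}

The bounds of Theorem~\ref{thm:resp} are tight already in one-to-one markets.

\begin{thm}[Tightness of Theorem~\ref{thm:resp}]\label{thm:tight}
Each of the following holds for some one-to-one market $\I$ with $n$ women, $n$ men and complete lists, and some stable matching $\mu$ of $\I$.
\begin{enumerate}
\item For any given $n$: $\mu$ is $W$-optimal, and every $B$ that makes $\mu$ $M$-optimal has $|B|\ge h(n)$. If $n$ is a power of two, then $\I$ may be taken to be the market of Example~\ref{ex:il}.
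\item For any given $n>t\ge1$: $\mu$ is $W$-optimal, and under every $B$ that makes $\mu$ $M$-optimal, at least $\lfloor\frac n{t+1}\rfloor$ women blacklist $t$ or more men.
\item For any given power of two $n$: every $B'$ that makes $\mu$ the unique stable matching has $|B'|\ge2h(n)-2(n-1)$.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:tight}
\leavevmode
\begin{enumerate}
\item Parts~1 and~2 remain true if we add any number of men whom all women rank last. In contrast, \citet{Gon14} shows that with reordering, one additional man who accepts every woman removes the need for blacklists altogether.
\item If the women in Example~\ref{ex:il} may only truncate, then they need at least $\binom n2$ entries.
\item For general regular markets, the worst case of Part~1 of Theorem~\ref{thm:main} lies between $h(n)$ and $n\ln n$. These differ asymptotically by the factor $2\ln2<1.39$, and we do not know the exact constant.
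\end{enumerate}
\end{remark}

\section{Reordering}\label{sec:reorder}

We now let some of the women in a one-to-one market reorder their lists. It turns out that each doubling of their number saves about $n/2$ blacklist entries, until only linearly many remain.

\begin{thm}[Forcing with Limited Reordering]\label{thm:reorder}
Let $\mu$ be a stable matching with $n$ pairs in a one-to-one market, and let $0\le\rho<n$. There is a profile of women's lists for which all of the following hold.
\begin{enumerate}
\item $\mu$ is $M$-optimal. If it was $W$-optimal under the true lists, then it is the unique stable matching.
\item At most $\rho$ women reorder their lists, each by promoting a single man to the place just below her partner.
\item The combined size of the blacklists is at most $\frac n2\log_2\frac n{\rho+1}+\frac{3n}2$.
\item If $\rho\ge\lfloor n/2\rfloor-1$, then the blacklists are pairwise disjoint, the number $n_b$ of nonempty ones is at most $n/2$, and their combined size is at most $n-n_b$.
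\end{enumerate}
This profile can be computed in $O(|W||M|)$ time.
\end{thm}

\begin{thm}[Tightness of Theorem~\ref{thm:reorder}]\label{thm:reorder-tight}
Let $\mu$ be the $W$-optimal matching of Example~\ref{ex:il}, and let $0\le\rho<n$. In every profile of women's lists under which $\mu$ is $M$-optimal and at most $\rho$ women reorder their lists, in any way, the combined size of the blacklists is at least
\[
\max\Bigl\{n-1,\ \frac n2\log_2\frac n{\rho+1}-\frac{3n}2\Bigr\}.
\]
\end{thm}

\begin{remark}
Part~4 of Theorem~\ref{thm:reorder} recovers the main upper bound of \citet{Gon14}. Given the men's lists and any perfect matching $\mu$ that is acceptable to the men, give each woman a complete list headed by her partner. Then $\mu$ is stable and $W$-optimal, and the theorem applies. The running time is $O(n^2)$, compared with the worst-case $O(n^3)$ given there.
\end{remark}

\appendix
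\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\mu$ be a stable matching of a regular market. We call its pairs \emph{seats}. A \emph{suitor} of $w$ is a man who desires her under $\mu$, and $(w,m)$ is a \emph{suitor pair} if $m$ is a suitor of $w$. Let $O_w$ consist of the partners and the suitors of $w$.

By stability, no suitor $m$ of $w$ is in $C_w(\mu(w)+m)$. By substitutability, no suitor is then in $C_w(O_w)$. Consistency now gives
\begin{equation}\label{eq:offers}
C_w(O_w)=\mu(w).
\end{equation}

\begin{defn}[Successor Map]
\leavevmode
\begin{enumerate}
\item Let $m$ be a suitor of $w$. The set $C_m(\mu(m)+w)$ has at least $|\mu(m)|$ members, so it omits at most one woman of $\mu(m)$. If it omits $w'$, set $\tau(w,m)=(w',m)$. If it omits no one, set $\tau(w,m)=\bot$.
\item Let $s=(w,m)$ be a seat. By~\eqref{eq:offers}, the set $C_w(O_w-m)$ contains $\mu(w)-m$ and has at most $|\mu(w)|$ members. Hence it contains at most one suitor, whom we call the \emph{replacement} of $s$.
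\item The \emph{successor} of $s$ is $\sigma(s)=\tau(w,m')$ if $s$ has a replacement $m'$, and is $\bot$ otherwise.
\end{enumerate}
The \emph{basin} of a cycle of $\sigma$ is the set of seats from which iterating $\sigma$ leads to this cycle.
\end{defn}

Distinct basins are disjoint. The successor of a seat is a seat of a different man, or $\bot$. Thus every cycle has at least two seats, and there are at most $n/2$ cycles.

If $B$ is disjoint from $\mu$, then $\mu$ is stable in $\I\setminus B$. The suitors and the map $\tau$ are the same there as in $\I$, since the men's choice functions are unchanged. Replacements depend only on choices from subsets of the sets $O_w$. Therefore,
\begin{equation}\label{eq:only}
\text{the successor map of $\I\setminus B$ depends only on the suitor pairs in $B$.}
\end{equation}

\begin{lemma}\label{lem:acyclic}
If $\sigma$ has no cycle, then $\mu$ is $M$-optimal.
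\end{lemma}

\begin{proof}
Let $\nu$ be the $M$-optimal stable matching, and suppose that $\nu\ne\mu$. As $|\mu|=|\nu|$, the set $X=\mu\setminus\nu$ is nonempty. We show that $\sigma$ maps $X$ into $X$, which implies that it has a cycle.

Let $s=(w,m)\in X$. Every $x\in\nu(w)\setminus\mu(w)$ satisfies $w\in\nu(x)=C_x(\mu(x)\cup\nu(x))$, so by substitutability he is a suitor of $w$. Hence $\nu(w)\subseteq O_w-m$. By size monotonicity,
\[
|C_w(O_w-m)|\ge|C_w(\nu(w))|=|\nu(w)|=|\mu(w)|,
\]
so $s$ has a replacement $m'$. By substitutability, $m'\in C_w(\nu(w)+m')$.

We claim that $C_{m'}(\nu(m')+w)=\nu(m')$. If $w\in\nu(m')$, this is individual rationality. Otherwise $w$ desires $m'$ under $\nu$. As $\nu$ is stable, $m'$ does not desire $w$ under $\nu$, and the claim follows by consistency.

Let $T=\mu(m')\cup\nu(m')\cup\{w\}$. By path independence and Theorem~\ref{thm:known},
\[
C_{m'}(T)=C_{m'}(\nu(m')+w)=\nu(m').
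\]
By size monotonicity, $|C_{m'}(\mu(m')+w)|\le|\nu(m')|=|\mu(m')|$. This set contains $w$, so it omits some $w'\in\mu(m')$, and $\sigma(s)=(w',m')$. By substitutability, $w'\notin C_{m'}(T)=\nu(m')$. Thus $\sigma(s)\in X$.
\end{proof}

\begin{lemma}[Dissolving a Basin]\label{lem:dissolve}
Let $K$ be a basin, and let $(w,m)$ be a seat on its cycle. Let $D$ be the set of suitors $m'$ of $w$ with $\tau(w,m')\in K$, and let $\sigma'$ be the successor map after $w$ blacklists $D$.
\begin{enumerate}
\item $1\le|D|\le|K|-1$.
\item $\sigma'$ agrees with $\sigma$ except on the seats of $w$ that lie in $K$, and it maps these seats outside $K$ (possibly to $\bot$).
\item The cycles of $\sigma'$ are exactly the cycles of $\sigma$ other than the cycle of $K$.
\item If $w$ is responsive, then all of her seats lie in $K$, and one of two cases holds: all of $K$ joins a single other basin ($K$ is \emph{absorbed}), or every seat of $K$ now leads to $\bot$ ($K$ is \emph{retired}).
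\end{enumerate}
\end{lemma}

\begin{proof}
For Part~1, note that $\tau(w,m')$ is a seat of $m'$. So the men of $D$ give distinct seats of $K$. None of these seats is $(w,m)$, since $m$ is not a suitor of $w$. The replacement of $(w,m)$ belongs to $D$.

For Part~2, seats of other women are clearly unaffected. Let $s=(w,x)$ be a seat of $w$. If $s\notin K$, then $\sigma(s)\notin K$, so $C_w(O_w-x)$ is disjoint from $D$. By consistency, this choice does not change when $D$ is removed, so $\sigma'(s)=\sigma(s)$. If $s\in K$, then its new replacement, if any, is not in $D$, so $\sigma'(s)\notin K$.

For Part~3, outside $K$ the two maps agree and never lead into $K$. Hence they have the same cycles outside $K$, and a cycle of $\sigma'$ that meets $K$ lies inside $K$. By Part~2, such a cycle contains no seat of $w$, so it is also a cycle of $\sigma$. But the only cycle of $\sigma$ in $K$ contains $(w,m)$, a contradiction.

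For Part~4, as $(w,m)$ has a replacement, $w$ lists some suitor. By stability, she fills her quota and prefers each of her partners to each suitor. The replacement of every seat of hers is therefore her best listed suitor, so all of her seats have the same successor and lie in $K$. For the same reason, $\sigma'$ maps all of them to a single $y\notin K$. From any seat of $K$, iterating $\sigma$ reaches a seat of $w$, and $\sigma'$ agrees with $\sigma$ until this first happens. Thus under $\sigma'$ every seat of $K$ leads to $y$. If $y$ lies in a basin, then $K$ is absorbed, and otherwise it is retired.
\end{proof}

\begin{lemma}\label{lem:keep}
If $\mu$ is $W$-optimal in $\I$ and $B$ consists of suitor pairs, then $\mu$ is $W$-optimal in $\I\setminus B$.
\end{lemma}

\begin{proof}
Let $\nu$ be $W$-optimal in $\I\setminus B$. Both $\mu$ and $\nu$ are stable there and avoid $B$, so $C_w(\mu(w)\cup\nu(w))=\nu(w)$ for all $w$. Let $(w,m)\in B$. As $\mu$ is stable in $\I$, we have $m\notin C_w(\mu(w)+m)$. By substitutability and path independence,
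\[
m\notin C_w\bigl(\mu(w)\cup\nu(w)\cup\{m\}\bigr)=C_w(\nu(w)+m).
\]
So no pair of $B$ blocks $\nu$ in $\I$, and $\nu$ is stable in $\I$. As $\mu$ is $W$-optimal in $\I$, we get $\nu(w)=C_w(\mu(w)\cup\nu(w))=\mu(w)$ for all $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $B=\emptyset$, and run the following \emph{greedy procedure}.
\begin{quote}
While the successor map of $\I\setminus B$ has a cycle, take a basin with the fewest seats and any seat $(w,m)$ on its cycle, and add the set $D$ of Lemma~\ref{lem:dissolve} to the blacklist of $w$.
\end{quote}
Throughout, the market remains regular and $\mu$ remains stable. Let $r\le n/2$ be the initial number of cycles. By Lemma~\ref{lem:dissolve}, each step removes exactly one cycle, so there are $r$ steps. At the end, $\mu$ is $M$-optimal by Lemma~\ref{lem:acyclic}.

When $k$ cycles remain, the smallest basin has at most $n/k$ seats, so
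\begin{equation}\label{eq:step}
\text{the step taken when $k$ cycles remain adds at most $n/k-1$ entries.}
\end{equation}
If $r=0$, then $B$ is empty. Otherwise,
\begin{equation}\label{eq:total}
|B|\le\sum_{k=1}^r\Bigl(\frac nk-1\Bigr)\le n(1+\ln r)-r.
\end{equation}
The right-hand side increases with $r$ on $(0,n]$, and at $r=n/2$ it equals $n\ln n-(\ln2-\frac12)n$. This proves Part~1. Part~2 follows from Lemma~\ref{lem:keep}.

For Part~3, run the procedure once more on the original market, with the roles of the sides exchanged. This yields a set $B^*$ of at most $n\ln n$ pairs, in each of which the woman desires the man. Let $B'=B\cup B^*$. By stability, $B^*$ contains no suitor pair. By~\eqref{eq:only}, the successor map of $\I\setminus B'$ is that of $\I\setminus B$, so $\mu$ is $M$-optimal in $\I\setminus B'$. Since it does not matter which side removes $B'$, the symmetric argument shows that $\mu$ is also $W$-optimal there. Hence it is the unique stable matching.

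Finding the suitors and $\tau$ takes $O(|W||M|)$ evaluations, and computing $\sigma$ takes $n$ evaluations in each of at most $n/2+1$ rounds. In a one-to-one market, the initial map is found in $O(|W||M|)$ time. Each step then takes $O(n+|M|)$ time, to recompute the basins and scan one list, and $n\le\min\{|W|,|M|\}$.
\end{proof}

\subsection{Proofs of the Remaining Results from Section~4}\label{app:resp}

\begin{proof}[Proof of Theorem~\ref{thm:nolad}]
Let each man $m_i$ list all women, with $w_i$ last. Let $C_{w_i}(S)=\{m_i\}$ if $m_i\in S$, and $C_{w_i}(S)=S$ otherwise. These functions are substitutable and consistent. The matching $\mu=\{(w_i,m_i)\}_i$ gives each woman her choice from all of $M$, so it is stable and $W$-optimal.

Let $|B|<\binom n2$. Then there are $i\ne j$ such that neither $(w_i,m_j)$ nor $(w_j,m_i)$ is in $B$. We claim that during deferred acceptance in $\I\setminus B$, $w_i$ never rejects $m_j$ and $w_j$ never rejects $m_i$. Otherwise, consider the earliest such rejection, say of $m_j$ by $w_i$. As $m_j$ is not on her blacklist, $m_i$ must have proposed to her. But he ranks her last, so he was rejected by $w_j$ earlier, a contradiction. Thus $m_i$ never proposes to $w_i$, and the outcome is not $\mu$.
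\end{proof}

For $0<a\le b$ we have
\begin{equation}\label{eq:entropy}
\frac{a+b}2\log_2(a+b)\ \ge\ \frac a2\log_2a+\frac b2\log_2b+a.
\end{equation}
This is the inequality $H(p)\ge2p$ for the binary entropy function at $p=\frac a{a+b}\le\frac12$, which holds by concavity. By induction, it gives $h(n)\le\frac n2\log_2n$, and repeated halving gives equality for powers of two. It is also immediate from the definition that $h$ is nondecreasing and superadditive, and that $h(n)\ge n-1$.

In a one-to-one market, the successor of a woman's seat is the seat of her best listed suitor. It is $\bot$ if she lists no suitor or if her best listed suitor is unmatched. In this case Lemma~\ref{lem:acyclic} has a simple converse.

\begin{lemma}\label{lem:converse}
In a one-to-one market, if $\sigma$ has a cycle, then $\mu$ is not $M$-optimal.
\end{lemma}

\begin{proof}
Let $\nu$ be obtained from $\mu$ by matching each woman on the cycle with her best listed suitor. This permutes the men on the cycle and makes each of them strictly better off, and $\nu$ is individually rational. Suppose that $(w,m)$ blocks $\nu$. As $m$ is at least as well off in $\nu$ as in $\mu$, he is a suitor of $w$. If $w$ is not on the cycle, then $(w,m)$ blocks $\mu$. If she is on the cycle, then she prefers $m$ to her best listed suitor. Both are impossible, so $\nu$ is stable.
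\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resp}]
We analyse the greedy procedure, in which by Part~4 of Lemma~\ref{lem:dissolve} every dissolved basin is absorbed or retired.

For Part~1, give each basin $K$ an account $c(K)$, initially $0$. When $K$ is dissolved, add the number of new blacklist entries to its account. If it is absorbed, transfer its account to the absorbing basin. We claim that between steps, every basin satisfies
\[
c(K)\le h(|K|)-|K|+1.
\]
This holds initially because $h(|K|)\ge|K|-1$. Dissolving $K$ adds at most $|K|-1$ entries, so its account becomes at most $h(|K|)$. Suppose that it is absorbed by $K'$, and let $a=|K|$ and $b=|K'|$. Then $a\le b$ by the greedy choice, and the account of the merged basin is at most
\[
h(a)+h(b)-b+1\le h(a+b)-(a+b)+1.
\]
This proves the claim. In the end, all accounts belong to retired basins. These are pairwise disjoint, since a seat that leads to $\bot$ is never affected again. So $|B|\le\sum_Kh(|K|)\le h(n)$, where the sum is over the retired basins.

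For Part~2, the woman who acts at a step has all of her seats in the dissolved basin. She therefore lies on no remaining cycle, and never acts again. By~\eqref{eq:step}, a step that adds at least $t$ entries is taken when $k\le\frac n{t+1}$ cycles remain, and there are at most $\frac n{t+1}$ such steps.

For Part~3, exactly $r$ women act, one from each initial cycle. Consider any profile of women's lists under which $\mu$ is $M$-optimal. An initial cycle whose women are all truthful would still be a cycle, contrary to Lemma~\ref{lem:converse}. The $r$ cycles involve disjoint sets of women, so at least $r$ women are untruthful.

If the men are responsive too, then Part~1 also applies to the set $B^*$ in the proof of Theorem~\ref{thm:main}, so $|B'|\le2h(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:short}]
No woman acts twice, so $r\le|W|$, and the first bound follows from~\eqref{eq:total}. For the second, remove from each blacklist the men who were not listed in the first place, which changes no choice. A woman who acts lists her partners, so she now blacklists at most $L-1$ men. By Part~2 of Theorem~\ref{thm:resp}, $|B|\le\sum_{t=1}^{L-1}\frac n{t+1}\le n\ln L$.
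\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eq}]
We use the following theorem of \citet{DGS87}: if a coalition in a one-to-one market misreports, then no matching that is stable for the reports is strictly preferred by all members of the coalition to every stable matching of that market.

Let $G$ be a set of women, and consider the market in which the women of $G$ have their true lists and all other women use their blacklists from $B$. By Lemma~\ref{lem:keep}, $\mu$ is $W$-optimal in this market. Applying the theorem to this market shows that no reports by $G$ make all of its members strictly better off than in $\mu$.
\end{proof}

All of our lower-bound markets have women $w_i$ and men $m_i$ with complete lists, and $\mu=\{(w_i,m_i)\}_i$. Suppose that $\mu$ is $M$-optimal under the women's reports. By Lemma~\ref{lem:converse}, every nonempty set $J$ of indices contains an index $i$ such that the successor of $(w_i,m_i)$ is not a seat indexed by $J$. We say that $w_i$ \emph{exits} $J$. Her best listed suitor, if any, is then indexed outside $J$, which gives the following.

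\begin{lemma}\label{lem:exit}
Suppose that $w_i$ exits $J$ and does not reorder her list, and that she ranks her suitors indexed by $J$ above all of her other suitors. Then she blacklists all of her suitors indexed by $J$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tight} and Remark~\ref{rem:tight}]
In Parts~1 and~2, each $w_i$ ranks $m_i$ first and each $m_i$ ranks $w_i$ last. Thus $\mu$ is $W$-optimal, and every $m_j$ with $j\ne i$ is a suitor of $w_i$.

For Part~1, build a binary tree whose leaves are the $n$ indices, splitting each set into two parts whose sizes attain the maximum in the definition of $h$. Identify each node with its set of leaves. Woman $w_i$ ranks the men $m_j$ by the lowest common ancestor of $i$ and $j$, lower ancestors first, with ties broken arbitrarily. When $n$ is a power of two, we may use the complete binary tree, and Example~\ref{ex:il} has this form.

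Let $J$ be an internal node with children $J_0$ and $J_1$. Some $w_i$ exits $J$. By Lemma~\ref{lem:exit}, she blacklists all men indexed by the child that does not contain $i$. So $B$ contains at least $\min\{|J_0|,|J_1|\}$ pairs whose indices have lowest common ancestor $J$. These sets of pairs are disjoint for distinct $J$, and summing over $J$ gives $|B|\ge h(n)$.

For Part~2, take $\lfloor\frac n{t+1}\rfloor$ disjoint sets of $t+1$ indices, and let each woman in such a set rank its men above all others. By Lemma~\ref{lem:exit}, some woman in each set blacklists at least $t$ men.

Adding men whom all women rank last affects neither argument. In Example~\ref{ex:il}, some woman in each of the $n/2$ sets $\{i,i\oplus1\}$ blacklists her second choice. If she does so by truncation, she blacklists $n-1$ men. This proves the first two parts of Remark~\ref{rem:tight}; the third restates Theorem~\ref{thm:main} and Part~1.

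For Part~3, let $n=2^a$ and index the participants by $\{0,1\}^a$. For $z\ne0$, let $\alpha(z)\in\{1,\dots,a\}$ be the position of the last $1$ in $z$, and let $\beta(z)$ be the position of the last $1$ in the reversal of $z$. For $i\ne j$ and $z=i\oplus j$, call $(w_i,m_j)$ an \emph{$\alpha$-pair} if $\alpha(z)<\beta(z)$, and a \emph{$\beta$-pair} if $\beta(z)<\alpha(z)$. The lists are as follows, with all remaining ties broken arbitrarily.
\begin{itemize}
\item $w_i$ lists the men of her $\beta$-pairs, then $m_i$, then the men of her $\alpha$-pairs by increasing $\alpha$, then the rest.
\item $m_j$ lists the women of his $\alpha$-pairs, then $w_j$, then the women of his $\beta$-pairs by increasing $\beta$, then the rest.
\end{itemize}
A man desires a woman exactly when they form an $\alpha$-pair, and a woman desires a man exactly when they form a $\beta$-pair. So $\mu$ is stable.

Suppose that $\mu$ is the unique stable matching of $\I\setminus B'$. For $1\le\ell\le a$, partition the indices into $n/2^\ell$ blocks according to their last $a-\ell$ bits. Some $w_i$ exits each block. By Lemma~\ref{lem:exit}, $B'$ contains all of her $\alpha$-pairs with $\alpha(z)=\ell$. There are $2^{\ell-1}$ strings $z$ with $\alpha(z)=\ell$. Those that also have $\beta(z)\le\ell$ vanish in their first $a-\ell$ positions, so there are $2^{2\ell-a-1}$ of them if $2\ell>a$, and none otherwise. The number of $\alpha$-pairs in $B'$ is therefore at least
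\[
\sum_{\ell=1}^a\frac n{2^\ell}\bigl(2^{\ell-1}-2^{2\ell-a-1}\bigr)=\sum_{\ell=1}^a\Bigl(\frac n2-2^{\ell-1}\Bigr)=h(n)-(n-1).
\]
As $\mu$ is also $W$-optimal in $\I\setminus B'$, the same argument applies with the sides exchanged and the strings reversed. It gives the same bound on the number of $\beta$-pairs in $B'$.
\end{proof}

\subsection{Proofs of the Theorems from Section~\ref{sec:reorder}}

\begin{proof}[Proof of Theorem~\ref{thm:reorder}]
Let $x=\frac n{\rho+1}\ge1$. We proceed in two phases.

\emph{Phase 1.} Run the greedy procedure until at most $\rho+1$ cycles remain. Every basin dissolved in this phase has at most $x$ seats. Give a seat the weight $\frac12\log_2\min\{|K|,4x\}$ if it lies in a basin $K$, and the weight $\frac12\log_2(4x)$ if it lies in no basin. No weight ever decreases.

Suppose that a basin with $a$ seats is dissolved. If it is absorbed by a basin with $b\ge a$ seats and $a+b\le4x$, then the total weight grows by at least $a$, by~\eqref{eq:entropy}. Otherwise each of its seats reaches the weight $\frac12\log_2(4x)$, and the total grows by at least $\frac a2\log_2\frac{4x}a\ge a$. In both cases, the growth exceeds the number of new blacklist entries. Every weight starts at $\frac12$ or more, and ends at $\frac12\log_2(4x)$ or less. So this phase adds at most $\frac n2\log_2x+\frac n2$ entries.

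\emph{Phase 2.} While a cycle remains, take any basin $K$ and any woman $w$ on its cycle.
\begin{itemize}
\item If at least two cycles remain and $w$ lists a suitor $m'$ with $\tau(w,m')\notin K$, she promotes $m'$ to the place just below her partner. Then $\mu$ remains stable, and the only change in $\sigma$ is that her seat now has the successor $\tau(w,m')$. The cycle is destroyed and no new one is created. This happens at most $\rho$ times.
\item Otherwise, she blacklists the set $D$ of Lemma~\ref{lem:dissolve}. Either she now lists no suitor, or there is no other basin. In both cases $K$ is retired.
\end{itemize}
Every nonempty blacklist of this phase thus has at most $|K|-1$ men, all with seats in a retired basin $K$ of at least two seats, and these basins are pairwise disjoint. If there are $n_b$ such blacklists, then they are pairwise disjoint, $n_b\le n/2$, and their combined size is at most $n-n_b$.

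Adding the two phases proves Parts~2 and~3. If $\rho\ge\lfloor n/2\rfloor-1$, then Phase~1 is empty, which proves Part~4. At the end there is no cycle, so $\mu$ is $M$-optimal by Lemma~\ref{lem:acyclic}.

Neither phase changes the men's lists or the set of men whom a woman desires. Hence the successor map with the roles of the sides exchanged is unchanged. If $\mu$ was $W$-optimal, then this map has no cycle by Lemma~\ref{lem:converse}, and $\mu$ remains $W$-optimal by Lemma~\ref{lem:acyclic}. This proves Part~1. The running time is bounded as in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reorder-tight}]
Some woman exits the set of all indices. As all men are matched, she lists no suitor, so she blacklists $n-1$ men.

Now let $x=\frac n{\rho+1}$ and $d=\lfloor\log_2x\rfloor$, and consider the complete binary tree on the indices. For each $1\le\ell\le d$, it has $n/2^\ell$ nodes of size $2^\ell$, and at most $\rho$ of them contain a woman who reorders. In each of the others, Lemma~\ref{lem:exit} gives $2^{\ell-1}$ blacklisted pairs whose indices have this node as their lowest common ancestor. The combined size is therefore at least
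\[
\sum_{\ell=1}^d\Bigl(\frac n{2^\ell}-\rho\Bigr)2^{\ell-1}\ \ge\ \frac{dn}2-\rho2^d\ \ge\ \frac n2(\log_2x-1)-n.\qedhere
\]
\end{proof}

\end{document}
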